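# A short proof of the general paracontrolled ansatz for singular SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruned and Moench showed that the solution of a subcritical parabolic singular SPDE has a paracontrolled expansion indexed by decorated trees and depends continuously on the stochastic data of that expansion. We prove this from one pointwise bound on a single paraproduct and one substitution rule for series of trees. The proof needs no iterated paraproducts, no reconstruction theorem and no multilevel Schauder estimate, and it gives locally Lipschitz dependence. An appendix shows when the data can be reduced to the trees of negative degree.

## 1. Introduction

Regularity structures [Hai14, BHZ19, BCCH21] describe the solution of a singular SPDE by an expansion around each point. Paracontrolled calculus [GIP15, BB19] describes it by one global sum of paraproducts. Bruned and Moench [BM26] recently obtained the second description for the general subcritical equation

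$$
\mathscr Lu=\sum_{\ell=1}^{\ell_0}F_\ell\big((\partial^au)_{a\in A_-\sqcup A_+}\big)\,\xi_\ell\qquad\text{on }\mathbf R_+\times\mathbf T^d. \tag{1}
$$

Here $\mathscr L=\partial_t-L$ is parabolic of order $\beta$, with constant coefficients. Each $F_\ell$ is smooth, and polynomial in the variables indexed by $A_-$. The noise $\xi_\ell$ has regularity $\alpha_\ell<0$, except for $\xi_1=1$, for which $\alpha_1=0$. Their ansatz is

$$
u=\sum_{|\mathcal I\tau|<\gamma}\mathsf P(u_\tau,Z_{\mathcal I\tau})+u^\#,\qquad u_\tau=\frac{\Upsilon[\tau]}{S(\tau)}\big((\partial^k_*u)_{|k|<\gamma}\big), \tag{2}
$$

where $\tau$ runs over decorated trees, $\Upsilon[\tau]$ is an elementary differential and the $\partial_*^ku$ are modified derivatives.

We give a new proof of their main theorem [BM26, Theorem 1]. The finite set $\mathcal B$ of trees of negative degree and the number $\delta>0$ are defined in Section 2.3. We write

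$$
Y_\tau=Z_{\mathcal I\tau},\qquad \|Y\|=\sum_{\tau\in\mathcal B}\|Y_\tau\|_{C^{|\mathcal I\tau|}},\qquad \alpha=\min\{\gamma,\ |\mathcal I\tau|:\tau\in\mathcal B\}.
$$

**Theorem 1.** *Let Assumption 1 hold and let $\gamma\in(\beta-\delta,\beta)$ be a non-integer, such as the exponent $\gamma_0$ of [BM26]. For every $\Lambda>0$ there are $T,C>0$ with the following property. Take smooth noises $\xi_\ell^\varepsilon$ and a strong preparation map $R_\varepsilon$, and let $Y=(\widehat Z^\varepsilon_{\mathcal I\tau})_{\tau\in\mathcal B}$ be their renormalised data. If $\|u_0\|_{C^\gamma}+\|Y\|\le\Lambda$, then*

$$
\mathscr Lu=\sum_\ell\Upsilon[R_\varepsilon^*\Xi_\ell]\big((\partial^ku)_k\big)\,\xi^\varepsilon_\ell,\qquad u(0)=u_0, \tag{3}
$$

*has a unique solution on $[0,T]$. It satisfies (2) with $\|u^\#\|_{C^\gamma}\le C$, and any two such solutions satisfy*

$$
\|u-\bar u\|_{C^\alpha}+\|u^\#-\bar u^\#\|_{C^\gamma}\le C\big(\|u_0-\bar u_0\|_{C^\gamma}+\|Y-\bar Y\|\big). \tag{4}
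$$

*The solution map extends, with the same bounds, to all data in this ball that are supported in $\{t\ge0\}$, smooth or not.*

The proof in [BM26] maps trees to words and relies on the theory of iterated paraproducts of [BaMo24]. Ours has four steps.

- **Recentring.** A paraproduct is linear in its first argument, so recentring at a point can be done inside that argument. One pointwise estimate (Lemma 2) then gives all the bounds on the data.
- **Paralinearisation.** The $u_\tau$ are functions of the jet $p=(\partial^k_*u)_{|k|<\gamma}$. Recentring their generating series amounts to moving $p$ (Lemma 5), so Taylor's formula suffices.
- **The right hand side.** Lemma 2 shows that $\mathscr L$ sends the remainder to a bounded function. The classical Schauder estimate applies to it.
- **Closing the estimate.** Once $p$ is bounded, the previous bounds are linear in the remainder, which can be absorbed. No fixed point in a space of paracontrolled distributions is needed.

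Lemma 5 also identifies the renormalised equation.

Several ingredients come from earlier work. The triangular recursion that defines the data is a variant of that of Bailleul and Hoshino [BH21a, BH21b], who parametrised models by paracontrolled remainders; see also [MP20, BB21b]. Lemma 2 is close to the pointwise regularity criteria of Jaffard [Jaf91]. Lemma 5 is a generating-series form of the coherence property of [BCCH21] and the morphism property of [BB21a], and Section 6 follows the strategy of [BB21a]. A priori bounds on finitely many generalised derivatives, and the three-point argument, are used in [OSSW21, CMW23]. A solution theory built on such bounds appears in [BOS25] for the $\Phi^4$ equation.

Our contribution is to recentre inside the paraproduct and to work only with the integrated data. This reduces the analysis to Lemma 2.

**Remark.** The theorem of [BM26] asserts continuity in $(\widehat Z_\tau)_{\tau\in\mathcal T_{<\beta}}$, and the symbol $\mathcal T_{<\beta}$ has two meanings there.

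In the body of that paper it denotes the trees of degree less than $\beta$. These include every $\mathcal I\tau$ with $\tau\in\mathcal B$, so Theorem 1 gives the statement, with the same paraproduct.

In its introduction it denotes the trees of negative degree. With this meaning the statement fails for that paraproduct, which is not bounded in negative regularity. It holds when the negative data are defined by a paraproduct with the usual bound. Appendix A proves both claims.

We do not reprove the probabilistic convergence result [BM26, Theorem 2].

As an example, consider $(\partial_t-\Delta)u=g(u)\xi$ on $\mathbf T^2$, with $\xi\in C^{\alpha-2}$ and $2/3<\alpha<1$. Then $\delta=\alpha$ and $\mathcal B=\{\Xi,X_1\Xi,X_2\Xi,\Xi\mathcal I\Xi\}$. With renormalisation constant $c_\varepsilon$,

$$
Y_\Xi=K*\xi,\qquad Y_{\Xi\mathcal I\Xi}=K*(\xi Y_\Xi-c_\varepsilon\mathbf 1_{t>0})-\mathsf P(Y_\Xi,Y_\Xi),\qquad p=\big(u,\nabla u-g(u)\nabla Y_\Xi\big).
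$$

Section 2 contains the notation and the two basic lemmas. Section 3 recentres the data. Section 4 proves the a priori estimate, and Section 5 deduces well-posedness. Section 6 identifies equation (3).

## 2. Notations and prerequisites

### 2.1 Analytical setting

The letters $x,y,z$ denote points of $\mathbb X_T=(-\infty,T]\times\mathbf R^d$, where $0<T\le1$, and $t_x$ is the time coordinate of $x$. Distances, lengths of multi-indices and degrees of polynomials refer to the scaling $(\beta,1,\dots,1)$. In particular, polynomials of degree less than $\beta$ do not depend on time.

We write $C^\theta$ for the parabolic Hölder–Besov space of spatially periodic distributions on $\mathbb X_T$. No constant below depends on $T$.

As in [BM26], integration starts at time $0$. Noises and data vanish for $t<0$, and $K*$ is the inverse of $\mathscr L$ on such distributions. Solutions are continued to negative times by $u^{\rm lin}(t)=e^{(|t|\wedge1)L}u_0$. We use two classical facts (see [Lun95]).

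**(S)** For non-integer $\theta<\beta$, the operator $K*$ is bounded from $C^{\theta-\beta}$ to $C^\theta$, hence from $L^\infty$ to $C^\theta$. Also $\|u^{\rm lin}\|_{C^\gamma}\lesssim\|u_0\|_{C^\gamma}$.

**(E)** Let $H(x,q)$ be measurable, and bounded and Lipschitz on bounded sets of $q$, uniformly in $x$. Then $\mathscr Lu=H(x,(\partial^ku)_{|k|<\gamma})$, $u(0)=u_0$, has a unique maximal mild solution for which these derivatives are continuous. It is $C^\gamma$ on compact time intervals, and it continues as long as these derivatives stay bounded.

For non-integer $\theta>0$, let $\|H\|_{\theta,x}$ be the least $C$ for which some polynomial $\pi$ of degree less than $\theta$ satisfies

$$
\max_k|\partial^k\pi(x)|\le C,\qquad |H(y)-\pi(y)|\le C|y-x|^\theta\quad\text{for all }y\in\mathbb X_T.
$$

The polynomial $\pi$ is unique, and we call it the $\theta$-jet of $H$ at $x$. The $C^\theta$ norm is equivalent to $\sup_x\|\cdot\|_{\theta,x}$.

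### 2.2 Space-time paraproducts

We use the paraproduct of [BM26]. Let $\phi$ be smooth and supported in $[1/2,2]$, with integral $1$ and vanishing moments of orders $1,\dots,B$, where $B\ge\beta$. Let $\chi$ be a smooth frequency cut-off, equal to $1$ on the ball of radius $1/2$ and to $0$ outside the unit ball.

For $n\ge0$, the operator $\Delta_{<n}$ is convolution in time with $2^{n\beta}\phi(2^{n\beta}\cdot)$, composed with the spatial multiplier $\chi(2^{-n}\cdot)$. It only uses the past, and it fixes polynomials of degree at most $\beta$. Put $\Delta_n=\Delta_{<n+1}-\Delta_{<n}$ and

$$
\mathsf P(g,Y)=\sum_{n\ge1}\Delta_{<n-1}g\;\Delta_nY.
$$

For a polynomial $q$ of degree at most $\beta$ we have

$$
\mathsf P(q,Y)=q\,(Y-\Delta_{<1}Y). \tag{5}
$$

**Lemma 2.** *Let $a\ge0$, $0<b<\beta$ and $\theta=a+b\notin\mathbf N$. If $|g(y)|\le|y-x|^a$ on $\mathbb X_T$, then $\|\mathsf P(g,Y)\|_{\theta,x}\lesssim\|Y\|_{C^b}$.*

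*Proof.* Take $\|Y\|_{C^b}=1$. Write $s=|y-x|$ and $H_n=\Delta_{<n-1}g\,\Delta_nY$. The kernels are rescaled Schwartz functions, and $\Delta_n$ annihilates polynomials of degree less than $b$. Hence

$$
|\partial^kH_n(y)|\lesssim2^{n(|k|-b)}(2^{-n}+s)^a.
$$

Let $\pi_n$ be the $\theta$-jet of $H_n$ at $x$. Its $k$-th coefficient is $O(2^{n(|k|-\theta)})$, so $\sum_n\pi_n$ converges. If $2^{-n}\le s$, then

$$
|H_n(y)-\pi_n(y)|\lesssim2^{-nb}s^a+\sum_{|k|<\theta}2^{n(|k|-\theta)}s^{|k|}.
$$

If $2^{-n}>s$, Taylor's formula gives the bound $2^{-n\theta}(2^ns)^{\lceil\theta\rceil}$. Both ranges of $n$ sum to $O(s^\theta)$. ∎

### 2.3 Decorated trees and subcriticality

A tree is a symbol $\tau=\Xi_\ell X^k\prod_{j=1}^m\mathcal I_{a_j}\tau_j$. The factors commute, and the *branches* $\tau_j$ are trees. We write $\mathcal I=\mathcal I_0$ and extend $\mathcal I_a$ linearly. The degrees are

$$
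|\tau|=\alpha_\ell+|k|+\sum_j(|\mathcal I\tau_j|-|a_j|),\qquad |\mathcal I\tau|=|\tau|+\beta.
$$

The symmetry factor $S(\tau)$ is $k!\prod_jS(\tau_j)$ times the factorials of the multiplicities of the pairs $(a_j,\tau_j)$. The coefficient of a tree $\sigma$ in a linear combination $v$ is denoted by $v_\sigma$.

On functions of variables $(\mathcal X_a)_{a\in\mathbf N^{d+1}}$, let $D_a=\partial/\partial\mathcal X_a$ and $\partial^{e_i}=\sum_a\mathcal X_{a+e_i}D_a$. Set

$$
\Upsilon[\tau]=\big(\partial^kD_{a_1}\cdots D_{a_m}F_\ell\big)\prod_j\Upsilon[\tau_j].
$$

This is a product of one factor for each vertex, and it is polynomial in the variables outside $A_+$. Let $\mathcal T_F$ be the set of trees none of whose vertex factors vanishes identically. Put

$$
\mathcal B=\{\tau\in\mathcal T_F:|\tau|<0\},\qquad\mathcal B_\pm=\{\tau\in\mathcal B:\pm|\mathcal I\tau|>0\}.
$$

**Assumption 1.** There are $r\in\mathbf R$ and $\kappa_0>0$ such that $r>|a|$ for all $a\in A_+$, and

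$$
\beta+\alpha_\ell+\sum_{j=1}^m(r-|a_j|)>r+2\kappa_0\quad\text{whenever }m\ge0\text{ and }D_{a_1}\cdots D_{a_m}F_\ell\not\equiv0. \tag{6}
$$

No tree of $\mathcal T_F$ other than $\Xi_1$ has its degree in $\{0,-1,-2,\dots\}$.

The first part is the subcriticality condition of [BM26, §2.5], with $\operatorname{reg}(\mathcal X_a)=r-|a|$. The second is a weak form of the non-integrality assumption made there.

**Lemma 3.** *Let $\tau\in\mathcal T_F$.*

1. *We have $|\mathcal I\tau|>r$, and the branches of $\tau$ have smaller degree than $\tau$. Only finitely many trees of $\mathcal T_F$ lie below any given degree.*
2. *If a vertex factor of $\tau$ depends on $\mathcal X_a$, then $|\mathcal I\tau|>|a|+2\kappa_0$.*

*Proof.* Put $e(\tau)=|\mathcal I\tau|-r$. By (6), $e(\tau)>2\kappa_0+|k|+\sum_je(\tau_j)$. By induction, $e(\tau)$ is positive and controls both the number of vertices and the polynomial decorations. This proves 1.

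By 1, it suffices to prove 2 for the root factor. In that case $D_bD_{a_1}\cdots D_{a_m}F_\ell\not\equiv0$ for some $b$ with $|a|\le|b|+|k|$. Apply (6) to $(a_1,\dots,a_m,b)$ and use $|\mathcal I\tau_j|>r$. ∎

Define

$$
\delta=\min\{|\mathcal I\tau|-|a|:D_a\Upsilon[\tau]\not\equiv0\}\in(2\kappa_0,\beta],
$$

with $\delta=\beta$ if every $F_\ell$ is constant. The exponent of [BM26] is $\gamma_0=\beta-\delta+\kappa_0$.

We identify a polynomial $p=\sum_kp_kX^k/k!$ with the sequence $(p_k)$. Set $f_\tau[p]=\Upsilon[\tau](p)/S(\tau)$ and $f[p]=\sum_\tau f_\tau[p]\,\tau$. By the definition of $\delta$,

$$
f_\tau[p]\text{ depends only on the }p_k\text{ with }|k|\le|\mathcal I\tau|-\delta. \tag{7}
$$

In particular, $f_\tau$ is constant for $\tau\in\mathcal B_-$.

### 2.4 Substitutions

Let $h\in\mathbf R^{d+1}$, and let $Q=(Q_\tau)$ be a family of polynomials in $X$, extended linearly in $\tau$. Define the multiplicative map $\Gamma=\Gamma(h,Q)$ by

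$$
\Gamma X=X+h,\qquad\Gamma\Xi_\ell=\Xi_\ell,\qquad\Gamma\mathcal I_a\tau=\mathcal I_a\Gamma\tau+\partial^aQ_\tau(X).
$$

We write $\mathsf T_h=\Gamma(h,0)$. The composition of $\Gamma$ with $\Gamma'=\Gamma(h',Q')$ is

$$
\Gamma\Gamma'=\Gamma(h+h',Q''),\qquad Q''_\tau=Q_{\Gamma'\tau}+Q'_\tau(X+h). \tag{8}
$$

Give $h_i$ the weight $|e_i|$, and give $Q_{\tau,k}$ the weight $|\mathcal I\tau|-|k|$. Then $(\Gamma\tau)_\sigma$ is a homogeneous polynomial in $(h,Q)$ of weight $|\tau|-|\sigma|$.

Let $\mathcal G$ consist of the maps for which $Q_\tau$ has degree less than $|\mathcal I\tau|$ when $\tau\in\mathcal B$, and is zero otherwise. All their variables have positive weight.

**Lemma 4.** *Let $\Gamma\in\mathcal G$ and $\tau\in\mathcal B$. Then $\Gamma\tau-\tau$ is a combination of trees of $\mathcal B_+$ of degree less than $|\tau|$. In particular, $\Gamma$ fixes $\mathcal B_-$.*

*Proof.* A tree $\sigma\ne\tau$ in $\Gamma\tau$ has smaller degree. It is obtained by removing edges and changing polynomial decorations. At a modified vertex its factor is $\partial^{k'}H$, where $H$ is $F_\ell$ differentiated along the remaining edges. The function $H$ is not constant, because the original factor was a non-zero derivative of it.

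Each $\partial^{e_i}$ preserves non-constancy. Indeed, if $|a|$ is maximal with $D_aH\not\equiv0$, then $D_{a+e_i}\partial^{e_i}H=D_aH$. So $\sigma$ belongs to $\mathcal T_F$ and has a non-constant factor. Lemma 3 gives $|\mathcal I\sigma|>0$. ∎

By (8) and Lemma 4, $\mathcal G$ acts as a group on the span of the polynomials, $\mathcal B$ and $\mathcal I\mathcal B$.

When only finitely many $Q_\tau$ are non-zero, we define the moved jet

$$
\Gamma\cdot p=p(X+h)+\sum_\tau f_\tau[p]\,Q_\tau.
$$

**Lemma 5.** *Fix a polynomial $p$ and a tree $\sigma$. Let finitely many coefficients of $(h,Q)$ vary, the others being zero. The Taylor series at the origin of $(h,Q)\mapsto f_\sigma[\Gamma\cdot p]$ is $\sum_\tau f_\tau[p]\,(\Gamma\tau)_\sigma$.*

*Proof.* For a polynomial $q$, consider the following equation for a formal series of trees $g$, with $F_\ell$ expanded in its Taylor series at $(q_a)$:

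$$
g=\sum_\ell\Xi_\ell\,F_\ell\big((\partial^aq(X)+\mathcal I_ag)_a\big). \tag{9}
$$

It determines $g$ by induction on the number of vertices. The chain rule gives $H((\partial^aq(X))_a)=\sum_k(\partial^kH)(q)X^k/k!$, and expanding in the $\mathcal I_ag$ produces the remaining factorials of $S(\tau)$. So the solution is $f[q]$.

Take $q=p$ and apply $\Gamma$, with coefficients in the ring of formal power series in $(h,Q)$. This is allowed because only finitely many $\tau$ contribute to a given tree and a given monomial. We have

$$
\Gamma\big(\partial^ap(X)+\mathcal I_af[p]\big)=\partial^a(\Gamma\cdot p)(X)+\mathcal I_a\Gamma f[p].
$$

Thus $\Gamma f[p]$ solves (9) with $q=\Gamma\cdot p$ over that ring. So does the Taylor series of $f[\Gamma\cdot p]$, and the solution is unique. ∎

## 3. Stochastic data on decorated trees

By *data* we mean any family $Y_\tau\in C^{|\mathcal I\tau|}$, $\tau\in\mathcal B$, on $\mathbb X_1$ and supported in $\{t\ge0\}$. We associate with it distributions $V\tau$ and maps $G_y=\Gamma(y,Q^y)\in\mathcal G$ by the recursion

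$$
V\tau=\sum_{\sigma\in\mathcal B}\Big\{\mathsf P\big((G_\cdot\tau)_\sigma,Y_\sigma\big)+(\mathsf T_\cdot\tau)_\sigma\,\Delta_{<1}Y_\sigma\Big\},\qquad Q^y_\tau(\cdot-y)=J_yG_y\tau. \tag{10}
$$

Here $V_x=VG_x^{-1}$. For $\tau\in\mathcal B_+$, $J_x\tau$ is the $|\mathcal I\tau|$-jet of $V_x\tau$ at $x$, and for $\tau\in\mathcal B_-$ we set $J_x\tau=0$. The term $\sigma=\tau$ in (10) equals $Y_\tau$. In particular, $V\tau=Y_\tau$ on $\mathcal B_-$.

When $V\tau$ is the integral of a renormalised tree, (10) is the recursion of [BM26, §3.6] for $Z_{\mathcal I\tau}$, and $G_y$ is the usual recentring map. To recover their form, replace $\tau$ by $\mathsf T_{-y}\tau$ and evaluate at $y$. By (5), the terms with polynomial coefficients add up to $Y_\tau$. Expanding the others in powers of $\cdot-y$ gives their weighted paraproducts $\mathsf P_k$. We take this recursion as the definition of the data. Their iterated paraproducts arise by substituting it into itself.

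Set

$$
\Gamma_{yx}=G_yG_x^{-1},\qquad\Pi_xX^k=(\cdot-x)^k,\qquad\Pi_x\mathcal I\tau=V_x\tau-J_x\tau.
$$

By (10), $\Pi_yG_y\mathcal I\tau=V\tau$ for every $y$. Hence $\Pi_x=\Pi_y\Gamma_{yx}$ on the polynomials and on $\mathcal I\mathcal B$.

Applying (10) to $G_x^{-1}\tau$, whose coefficients are constants, gives the identity on which the proof rests:

$$
V_x\tau=\sum_\sigma\mathsf P\big((\Gamma_{\cdot x}\tau)_\sigma,Y_\sigma\big)+E_x\tau,\qquad E_x\tau=\sum_\sigma(\mathsf T_\cdot G_x^{-1}\tau)_\sigma\,\Delta_{<1}Y_\sigma. \tag{11}
$$

**Proposition 6.** *The recursion (10) is well defined, and $G_y=\mathsf T_y$ for $t_y\le0$. Write $\Gamma_{yx}=\Gamma(y-x,Q^{yx})$. For all $x,y$, with constants depending only on a bound for $\|Y\|$:*

1. *$|(\Gamma_{yx}\tau)_\sigma|\lesssim|y-x|^{|\tau|-|\sigma|}$ for $\tau,\sigma\in\mathcal B$;*
2. *$\|E_x\tau\|_{\theta,x}\lesssim1$ for $\tau\in\mathcal B$ and non-integer $\theta>0$ with $\theta\ge|\mathcal I\tau|$;*
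3. *$\|V_x\tau\|_{|\mathcal I\tau|,x}\lesssim1$ for $\tau\in\mathcal B_+$, so that $|\Pi_x\mathcal I\tau(y)|\lesssim|y-x|^{|\mathcal I\tau|}$;*
4. *$|Q^{yx}_{\tau,k}|\lesssim|y-x|^{|\mathcal I\tau|-|k|}$.*

*Proof.* We argue by induction on $|\tau|$. The case $\tau\in\mathcal B_-$ is immediate, so let $\tau\in\mathcal B_+$. The action of $\mathcal G$ on $\tau$ involves only the $Q_\sigma$ with $|\sigma|<|\tau|$. Thus $V\tau$ is defined, and 1 follows from 4 for those trees and homogeneity.

Let $z$ be $x$ with its time coordinate replaced by $t_x\wedge0$. Then $\mathsf T_yG_x^{-1}\tau=\mathsf T_{y-z}\Gamma_{zx}\tau$, with $|z-x|\le1$. Its $\sigma$-component is a polynomial in $y-x$ with bounded coefficients and degree at most $|\tau|-|\sigma|<|\mathcal I\tau|$. All derivatives of $\Delta_{<1}Y_\sigma$ are bounded, so 2 follows.

For 3, apply Lemma 2 to (11), with $a=|\tau|-|\sigma|$ and $b=|\mathcal I\sigma|>0$. This also shows that $J_x\tau$ exists. It is zero for $t_x\le0$, because $V_x\tau$ vanishes on $\{t\le0\}$.

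Finally, $\Pi_x=\Pi_y\Gamma_{yx}$ gives

$$
Q^{yx}_\tau(\cdot-y)=\Pi_x\mathcal I\tau-\Pi_y\mathcal I\Gamma_{yx}\tau.
$$

By 1 and 3, the right hand side is $O(\lambda^{|\mathcal I\tau|})$ on the ball of radius $\lambda=|y-x|$ around $y$. Rescaling, and the equivalence of norms on polynomials of bounded degree, give 4. ∎

The same induction shows that $G_{y+n}=G_y\mathsf T_n$ and $V\tau(\cdot+n)=V\mathsf T_n\tau$ for every spatial period $n$.

## 4. The paracontrolled ansatz

### 4.1 Definition of solutions

Let $p$ be a function on $\mathbb X_T$ whose values are polynomials of degree less than $\gamma$. Set

$$
u_\tau(x)=f_\tau[p(x)],\qquad f(x)=\sum_{\tau\in\mathcal B}u_\tau(x)\,\tau,\qquad U(x)=p(x)+\mathcal If(x).
$$

**Definition 7.** A *solution* on $\mathbb X_T$ with data $(u_0,Y)$ is a periodic pair $(u,p)$, with $p$ bounded, such that:

**(a)** each $u-\Pi_xU(x)$ is a function, and

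$$
[u]:=\sup_{0<|y-x|\le1}\frac{|(u-\Pi_xU(x))(y)|}{|y-x|^\gamma}<\infty;
$$

**(b)** $u=u^{\rm lin}+K*(w+\mathbf 1_{t>0}F_1(p))$, where $w$ is the distributional limit of

$$
w_m(x)=\big(\Delta_{<m}\mathscr LV_xf(x)\big)(x).
$$

Lemma 10 shows that this limit exists whenever (a) holds. We define $u^\#$ by (2). The main result of this section is that a bound on $p$ controls everything else.

**Proposition 8.** *There is $\epsilon>0$ such that every solution with $\|u_0\|_{C^\gamma},\|Y\|,\|p\|_\infty\le M$ satisfies*

$$
[u]+\|u^\#\|_{C^\gamma}+\|u\|_{C^\alpha}\le C(M),\qquad|p(y)-p(x)|\le C(M)\,|y-x|^\epsilon.
$$

In the rest of the section, implicit constants depend on $M$. Put $\kappa=\gamma-\beta+\delta>0$. Fix $\nu>0$ smaller than $1$, than $\kappa$, and than every positive degree of a tree in $\mathcal T_F$. For combinations of trees and for polynomials we write

$$
|v|_\lambda=\sum_\sigma|v_\sigma|\lambda^{|\sigma|},\qquad|q|_\lambda=\sum_k|q_k|\lambda^{|k|}.
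$$

We also set

$$
[f]=\sup_{x\ne y}|y-x|^{-\nu}\,\big|f(y)-\Gamma_{yx}f(x)\big|_{|y-x|}.
$$

### 4.2 Paralinearisation

**Lemma 9.** *Suppose that (a) holds. There is $\lambda_*=\lambda_*(M)>0$ such that, for $\lambda=|y-x|\le\lambda_*$,*

$$
|p(y)-\Gamma_{yx}\cdot p(x)|_\lambda\lesssim(1+[u])\lambda^\gamma. \tag{12}
$$

*For every $\lambda_1\le\lambda_*$,*

$$
[f]\le C(M)\,\lambda_1^{\kappa-\nu}[u]+C(M,\lambda_1). \tag{13}
$$

*Proof.* Let $\lambda\le1/2$, and write

$$
\Gamma=\Gamma_{yx},\qquad q=\Gamma\cdot p(x),\qquad\rho=|p(y)-q|_\lambda,\qquad D=|f(y)-\Gamma f(x)|_\lambda.
$$

We first bound $D$ in terms of $\rho$. By Proposition 6, each variable of $\Gamma$ of weight $\omega>0$ is $O(\lambda^\omega)$. For $\sigma\in\mathcal B$, expand $f_\sigma[q]$ in these variables to a high order. By Lemma 5, the terms of weight less than $\nu-|\sigma|$ come from the trees of $\mathcal T_F$ of degree less than $\nu$. These are the trees of $\mathcal B$ and possibly $\Xi_1$, which $\Gamma$ fixes. Therefore

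$$
f_\sigma[q]=(\Gamma f(x))_\sigma+O(\lambda^{\nu-|\sigma|}).
$$

By (7) and the boundedness of $p(y)$ and $q$,

$$
|f_\sigma[p(y)]-f_\sigma[q]|\lesssim\lambda^{\delta-\beta-|\sigma|}\rho.
$$

Together these give $D\lesssim\lambda^\nu+\lambda^{\delta-\beta}\rho$.

We next bound $\rho$ in terms of $D$. Since $\Gamma U(x)=q+\mathcal I\Gamma f(x)$,

$$
\Pi_y(p(y)-q)=\big(u-\Pi_xU(x)\big)-\big(u-\Pi_yU(y)\big)-\Pi_y\mathcal I\big(f(y)-\Gamma f(x)\big).
$$

By (7) and Lemma 4, only trees of $\mathcal B_+$ occur in the last term. Evaluating on the ball of radius $\lambda$ around $y$ gives $\rho\lesssim[u]\lambda^\gamma+\lambda^\beta D$.

It follows that $D\lesssim\lambda^\nu+[u]\lambda^\kappa+\lambda^\delta D$. For $\lambda\le\lambda_*$ small enough we absorb the last term and obtain

$$
D\lesssim\lambda^\nu+[u]\lambda^\kappa.
$$

The bound on $\rho$ now gives (12). For $\lambda\ge\lambda_1$, Proposition 6 gives $D\lesssim\sum_{\tau\in\mathcal B}\lambda^{|\tau|}\lesssim_{\lambda_1}\lambda^\nu$. This proves (13). ∎

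Since $\Gamma_{yx}\cdot p(x)-p(x)$ is bounded by a positive power of $\lambda$, estimate (12) yields an $\epsilon>0$ such that

$$
|p(y)-p(x)|\lesssim(1+[u])\,|y-x|^\epsilon. \tag{14}
$$

### 4.3 The right hand side of the equation

Write $\mathsf P(f,Y)=\sum_{\tau\in\mathcal B}\mathsf P(u_\tau,Y_\tau)$ and $\Phi_x=\mathsf P(f,Y)-V_xf(x)$.

**Lemma 10.** *Suppose that $[f]<\infty$. Then $\|\Phi_x\|_{\beta+\nu,x}\lesssim1+[f]$. Let $\pi_x$ be the corresponding jet, and put $c(x)=(\mathscr L\pi_x)(x)$. Then $\|c\|_\infty\lesssim1+[f]$, and (b) is equivalent to*

$$
u=\mathsf P(f,Y)+v,\qquad v=u^{\rm lin}+K*\big(\mathbf 1_{t>0}F_1(p)-c\big). \tag{15}
$$

*Proof.* By (11),

$$
\Phi_x=\sum_{\sigma\in\mathcal B_+}\mathsf P\big(u_\sigma-(\Gamma_{\cdot x}f(x))_\sigma,\,Y_\sigma\big)-E_xf(x).
$$

The terms with $\sigma\in\mathcal B_-$ vanish by (7) and Lemma 4. Lemma 2, with $a=\nu-|\sigma|$ and $b=|\mathcal I\sigma|$, and Proposition 6 give the bounds on $\Phi_x$ and $c$.

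The operator $\Delta_{<m}$ fixes $\mathscr L\pi_x$. The kernel of $\Delta_{<m}\mathscr L$ has mass $O(2^{m\beta})$ and decays rapidly at scale $2^{-m}$. Hence

$$
(\Delta_{<m}\mathscr L\Phi_x)(x)=c(x)+O(2^{-m\nu})
$$

uniformly in $x$. So $w_m$ converges to $w=\mathscr L\mathsf P(f,Y)-c$. Both $\mathsf P(f,Y)$ and $c$ vanish for $t<0$, and (15) follows. ∎

*Proof of Proposition 8.* By Lemma 9, $[f]$ is finite. By (15) and (S), $\|v\|_{C^\gamma}\lesssim1+[f]$. We have

$$
u-\Pi_xU(x)=v+\Phi_x+J_xf(x)-\Pi_xp(x).
$$

On the unit ball around $x$, the right hand side is a polynomial of degree less than $\gamma$ plus $O((1+[f])|y-x|^\gamma)$. By (a), that polynomial is zero. Hence $[u]\lesssim1+[f]$.

Choosing $\lambda_1$ small in (13) gives $[u]+[f]\lesssim1$, and (14) gives the bound on $p$. Finally,

$$
u^\#=v+\sum_{\tau\in\mathcal B,\ |\mathcal I\tau|\ge\gamma}\mathsf P(u_\tau,Y_\tau).
$$

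Each $\mathsf P(u_\tau,Y_\tau)$ is bounded in $C^{|\mathcal I\tau|}$. This follows from Lemma 2 with $a=0$ for $\tau\in\mathcal B_+$, and from (5) for $\tau\in\mathcal B_-$. The bounds on $u^\#$ and $u$ follow. ∎

## 5. Existence and continuity

We call the data *regular* if every $\mathscr LV\tau$ is a locally bounded function that is continuous off $\{t=0\}$. In that case $V\tau$ is locally $C^\theta$ for all $\theta<\beta$. The function $\zeta_\tau(x)=(\mathscr LV_x\tau)(x)$ is periodic and bounded.

For regular data, consider the classical equation

$$
\mathscr Lu=F_1(p)+\sum_{\tau\in\mathcal B}f_\tau[p]\,\zeta_\tau,\qquad p_k=\partial^ku-\sum_{|\mathcal I\tau|<|k|}f_\tau[p]\,(\partial^k\Pi_x\mathcal I\tau)(x),\quad|k|<\gamma. \tag{16}
$$

By (7), the second relation is triangular. It defines $p$ as a smooth function of $(\partial^ku)_{|k|<\gamma}$, and it is the definition of $p_k=\partial^k_*u$ in [BM26, §5.1].

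**Proposition 11.** *For every $\Lambda$ there are $T,C>0$ such that all data with $\|u_0\|_{C^\gamma}+\|Y\|\le\Lambda$ have a unique solution on $\mathbb X_T$. It satisfies $\|u^\#\|_{C^\gamma}\le C$ and (4). For regular data it is the solution of (16) with initial value $u_0$.*

*Proof.* **Bound on $p$.** For $t_x\le0$, (a) and (b) show that $p(x)$ is the $\gamma$-jet of $u^{\rm lin}$. So $|p(x)|\le C_0\Lambda$ there, with $C_0\ge1$. Put $M=C_0\Lambda+1$.

The jet $p$ of any solution is continuous, by (14). On any interval $[0,t]$ where $|p|\le M$, Proposition 8 gives

$$
|p|\le C_0\Lambda+C(M)\,t^{\epsilon/\beta}.
$$

Choose $T$ with $C(M)T^{\epsilon/\beta}<1$. Then every solution satisfies $|p|\le M$ up to time $T$, for as long as it exists.

**Differences.** Take two solutions and set

$$
\eta=\|p-\bar p\|_\infty+\|u_0-\bar u_0\|_{C^\gamma}+\|Y-\bar Y\|.
$$

We may assume that $\eta>0$. Replace every scalar $a$ in Sections 2–4 by the pair $(a,\bar a)$, and its absolute value by

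$$
\max\{|a|,\ |\bar a|,\ |a-\bar a|/\eta\}.
$$

This norm on the algebra $\mathbf R^2$ is submultiplicative up to a factor $2$. A smooth function acting componentwise sends bounded sets to bounded sets, uniformly in $\eta$.

The estimates of Sections 2–4 use only linear operations, products, and Taylor's formula with integral remainder for fixed smooth functions. They therefore hold for pairs, with constants independent of $\eta$.

By the choice of $\eta$, the pairs $(p,\bar p)$, $(u_0,\bar u_0)$ and $(Y,\bar Y)$ have norms bounded in terms of $M$. Proposition 8 for pairs gives

$$
\|u-\bar u\|_{C^\alpha}+\|u^\#-\bar u^\#\|_{C^\gamma}\le C\eta,\qquad\|p-\bar p\|_\infty\le C_0\|u_0-\bar u_0\|_{C^\gamma}+CT^{\epsilon/\beta}\eta.
$$

Decreasing $T$, we absorb $\|p-\bar p\|_\infty$. This proves (4) and uniqueness.

**Regular data.** Let $u$ be the maximal solution of (16) given by (E), and work on a compact time interval on which it exists. The function $u-\Pi_xU(x)$ is $C^\gamma$ near $x$, uniformly in $x$. Its $\gamma$-jet at $x$ vanishes by the definition of $p$. So (a) holds.

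By (10), $\mathscr LV_x\tau=\sum_\sigma(\Gamma_{\cdot x}\tau)_\sigma\zeta_\sigma$. Hence $w_m\to\sum_\tau u_\tau\zeta_\tau$ boundedly off $\{t=0\}$, and (b) holds. The bound on $p$ excludes blow-up before time $T$.

**General data.** The data $Y^n=\Delta_{<n}Y$ are smooth and have norm $O(\Lambda)$. They are regular, since $\Delta_mY^n$ and its derivatives are $O_n(2^{-m(\beta+1)})$. Their solutions exist up to a common time and satisfy the bounds of Section 4 uniformly in $n$. By Arzelà–Ascoli, $p^n$ converges uniformly along a subsequence.

The series in the proof of Lemma 2 converge at a rate independent of $n$, and each of their terms passes to the limit by dominated convergence. By induction on trees, $V^n$, $J^n$ and $G^n$ therefore converge to the objects built from $Y$. The functions $c^n$ converge pointwise and boundedly for the same reason. So (a) and (15) pass to the limit. ∎

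## 6. Renormalised equations

A *strong preparation map* is a linear map $R$ on the span of the trees with two properties.

- $R\tau-\tau$ is a combination of trees with larger degree and no more vertices than $\tau$.
- $R$ commutes with every $\Gamma(h,Q)$.

The second property is the condition $R^*(\mu\star\sigma)=\mu\star R^*\sigma$ of [BB21a, BM26], written in dual form. Indeed, for the inner product with $\langle\tau,\tau\rangle=S(\tau)$, the duality theorem [BrMa23, Theorem 4.2] reads

$$
\Gamma(h,Q)^*\sigma=\sum_{\mu=X^k\prod_j\mathcal I_{a_j}\tau_j}\frac{h^k\prod_jQ_{\tau_j,a_j}}{S(\mu)}\;\mu\star\sigma.
$$

This identity does not involve the degrees, so it applies to all $\mu$.

Let the noises be smooth on $[0,1]\times\mathbf T^d$. For $t>0$, define recursively

$$
\boldsymbol\Pi=\boldsymbol\Pi^\times R,\qquad V\tau=K*\boldsymbol\Pi\tau,\qquad\boldsymbol\Pi^\times\Big(\Xi_\ell X^k\prod_j\mathcal I_{a_j}\tau_j\Big)(y)=\xi_\ell(y)\,y^k\prod_j\partial^{a_j}V\tau_j(y),
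$$

and extend these functions by zero. The renormalised data $Y_\tau=\widehat Z_{\mathcal I\tau}$ are obtained by solving the triangular system (10) for this $V$.

**Proposition 12.** *These data are regular, and their equation (16) is equation (3).*

*Proof.* Since $R$ commutes with translations, $V\tau(\cdot+n)=V\mathsf T_n\tau$ for every period $n$. So the $Y_\tau$ are periodic. Each $V\tau$ is locally $C^\theta$ for all $\theta<\beta$. Solving (11) for $Y_\tau$ and using Lemma 2 shows inductively that $Y_\tau\in C^{|\mathcal I\tau|}$. The data are regular because $\mathscr LV=\boldsymbol\Pi$.

Fix $x$ with $t_x>0$. Let $e_x$ be the linear form with $e_x(\Xi_\ell)=\xi_\ell(x)$ that vanishes on all other trees. All Taylor polynomials below are taken at $x$, in the variable $X=\cdot-x$. Their order exceeds $\beta$ and all edge labels in $R\mathcal B$.

Let $\Theta_x=\Gamma(x,Q)$, where $Q_\sigma$ is the Taylor polynomial of $V\sigma$. By the definition of $\boldsymbol\Pi^\times$, for $\tau\in\mathcal B$,

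$$
\boldsymbol\Pi\tau(x)=e_x\Theta_xR\tau=e_xR\,\Theta_x\tau.
$$

Let $\Theta=\Gamma(0,\widetilde Q)$, where $\widetilde Q_\sigma$ is the Taylor polynomial of $\Pi_x\mathcal I\sigma$ for $\sigma\in\mathcal B$, and is zero otherwise. By (8) and $\Pi_xG_x\mathcal I=V$, we have $\Theta G_x=\Theta_x$ on $\mathcal B$. Hence $\zeta_\tau(x)=e_xR\,\Theta\tau$.

Since $e_xR\,\Theta\,\Xi_1=1$, the right hand side of (16) at $x$ equals

$$
\sum_\sigma e_x(R\sigma)\sum_{\tau\in\mathcal B\cup\{\Xi_1\}}f_\tau[p]\,(\Theta\tau)_\sigma. \tag{17}
$$

Only trees with $|\sigma|\le0$ contribute, because $R$ does not lower degrees.

The coefficient $\widetilde Q_{\tau,k}$ vanishes for $|k|<|\mathcal I\tau|$, so the remaining variables have negative weight. Thus $(\Theta\tau)_\sigma\ne0$ forces $|\tau|\le|\sigma|\le0$. The inner sum in (17) is therefore the whole series of Lemma 5, that is, the Taylor series of $f_\sigma[\Theta\cdot p]$ in these variables.

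For $k\in A_+$ we have $|k|<r<|\mathcal I\tau|$ for all $\tau\in\mathcal B$, so $(\Theta\cdot p)_k=p_k$. Since $f_\sigma$ is polynomial in its other arguments, $f_\sigma[\Theta\cdot p]$ is a polynomial in the variables and equals its Taylor series.

By (7), $f_\sigma$ depends only on the coefficients of order $|k|<\gamma$. By (16), these are $(\Theta\cdot p)_k=\partial^ku(x)$. Finally, $\sum_\sigma(R\sigma)_{\Xi_\ell}f_\sigma=\Upsilon[R^*\Xi_\ell]$. So (17) is the right hand side of (3). ∎

*Proof of Theorem 1.* Combine Propositions 11 and 12. Uniqueness for the classical equation (3) is (E). ∎

## Appendix A. Data of negative degree

The distributions $Z_\tau$, $\tau\in\mathcal B$, of [BM26] are defined by the first formula in (10), with $(\mathscr LV,Z)$ in place of $(V,Y)$.

More generally, define them by that formula with a bilinear operator $\mathsf P'$ in place of $\mathsf P$. We require $\mathsf P'$ to be causal, to commute with spatial translations, and to satisfy $\mathsf P'(1,Z)=Z-\Delta_{<1}Z$. We also require the usual paraproduct bound

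$$
|\Delta_{<m}\mathsf P'(g,Z)(x)|\lesssim2^{-m(a+b)}\|Z\|_{C^b} \tag{18}
$$

whenever $|g|\le|\cdot-x|^a$, $-\beta<b\le a+b<0$ and $b,a+b\notin\mathbf Z$.

By Lemma 2 and (S), one example is $\mathsf P'(g,Z)=\mathscr L\mathsf P(g,K*Z)$. This intertwining of two paraproducts comes from [BBF18].

**Proposition 13.** *For any such $\mathsf P'$, the map $Y\mapsto Z$ is a bijection onto the families $Z_\tau\in C^{|\tau|}$, $\tau\in\mathcal B$, supported in $\{t\ge0\}$. It and its inverse are Lipschitz on bounded sets. Hence Theorem 1 holds with $\|Y\|$ replaced by $\sum_{\tau\in\mathcal B}\|Z_\tau\|_{C^{|\tau|}}$.*

*Proof.* On $\mathcal B_-$ we have $Z_\tau=\mathscr LY_\tau$. For $\tau\in\mathcal B_+$ and every $x$,

$$
Z_\tau-\mathscr LY_\tau=\mathscr L(V_x\tau-Y_\tau)-(\mathscr LV_x\tau-Z_\tau).
$$

By (11) and its analogue for $Z$, both brackets involve only data of degree less than $|\tau|$.

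Apply $\Delta_{<m}$ and evaluate at $x$. The first term is $O(2^{-m|\tau|})$ by Lemma 2. The second is $O(2^{-m|\tau|})$ by (18) and Proposition 6. So $Z_\tau-\mathscr LY_\tau$ is bounded in $C^{|\tau|}$ in terms of the earlier data.

Induction and (S) give the bijection and the bounds in both directions. The same estimates for pairs give the Lipschitz property. ∎

The choice $\mathsf P'=\mathsf P$ is not allowed, because the causal time kernel does not separate frequencies. The next example shows that the conclusion itself then fails.

**Example.** Consider $(\partial_t-\partial_x^2)u=u\xi$ on $\mathbf R/2\pi\mathbf Z$, with $u_0=1$ and $R=\mathrm{id}$. Here $x$ is the space variable. Take $|\Xi|=-1-\eta$ with $0<\eta<1/3$. The negative data defined by $\mathsf P$ are

$$
Z_\Xi=\xi,\qquad Z_{X\Xi}=0,\qquad Z_{\Xi\mathcal I\Xi}=\xi\,K*\xi-\mathsf P(K*\xi,\xi).
$$

Let $\vartheta(t)$ be smooth, zero for $t\le0$ and positive for $t>0$. For constants $A$ and $\omega$, put

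$$
e_n=e^{i(4^n\omega t+2^nx)},\qquad U_n=2^{-n}A\vartheta\operatorname{Re}e_n,\qquad\xi_n=\mathscr LU_n+\tfrac12A^2\vartheta^2\operatorname{Re}e_n^2.
$$

The solution driven by $\xi_n$ is exactly $\exp\big(U_n+\frac12A^2\int_0^t\vartheta^2\big)$. Moreover,

$$
\xi_n=2^nA\vartheta\operatorname{Re}\big((1+i\omega)e_n\big)+O(1),\qquad K*\xi_n=U_n+O(4^{-n}).
$$

All these terms have spatial frequencies $\pm2^n$ or $\pm2^{n+1}$. So $\xi_n\to0$ in $C^{-1-\eta}$, and only the blocks $j\ge n+2$ contribute to $\mathsf P(K*\xi_n,\xi_n)$.

On these blocks, $\sum_j\|\Delta_j(\mu e_n^k)\|_\infty\lesssim1$ for bounded Lipschitz $\mu(t)$ and $k=\pm1,\pm2$. Also, for $j>n$,

$$
\Delta_{<j}(\vartheta e_n)=\big(\hat\phi(4^{n-j}\omega)\,\vartheta+O(4^{-j})\big)e_n.
$$

Terms of the form $\mu_n(t)e_n^{\pm2}$ with $\mu_n$ uniformly bounded tend to $0$ in $C^{-2\eta}$. Therefore $Z_{\Xi\mathcal I\Xi}\to\frac12A^2(1-c(\omega))\vartheta^2$ in $C^{-2\eta}$, where

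$$
c(\omega)=\operatorname{Re}\Big[(1+i\omega)\sum_{j\ge2}\overline{\hat\phi(4^{1-j}\omega)}\,\big(\hat\phi(4^{-1-j}\omega)-\hat\phi(4^{-j}\omega)\big)\Big].
$$

Choose $\phi$ whose first non-zero moment of positive order has even order $m$. Then $\hat\phi(\omega)=1+a\omega^m+O(\omega^{m+1})$ with $a$ real and non-zero. So $c(\omega)=-a(\omega/16)^m+O(\omega^{m+1})$, which is not constant near $0$.

For small $\omega$, take $A^2=1/(1-c(\omega))$. The data converge to $(0,0,\frac12\vartheta^2)$ for every such $\omega$. The solutions converge to $\exp\big(\frac12A^2\int_0^t\vartheta^2\big)$, which depends on $\omega$.

If we also let $\vartheta\to\mathbf 1_{t>0}$ slowly enough, the limit data are those of $\xi=0$ with counterterm $\frac12u$. Their solution is $e^{t/2}$, while the solutions above tend to $e^{A^2t/2}$. So the solution map is discontinuous even on regularised data.
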